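\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Clique covers of graphs of given minrank]
{Orthogonal idempotent matrices and clique covers of graphs of given minrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest clique cover number of a graph of minrank at most $k$ over the field with $q$ elements is $q^{k+O(\log^* k)}/k$, and that for fixed $q$ the largest fractional clique cover number has order exactly $q^k/k$. The same estimates hold for the chromatic and fractional chromatic numbers of the orthogonality graph on the $k\times k$ idempotent matrices of any fixed positive rank.
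\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Let $G$ be a finite simple graph. A matrix over $\F_q$, with rows and columns indexed by the vertices of $G$, \emph{fits} $G$ if its diagonal entries are non-zero and its $(x,y)$ entry is zero whenever $x$ and $y$ are distinct and non-adjacent. The least rank of such a matrix is the \emph{minrank} $\minrk_q(G)$. Haemers \cite{Haemers79} introduced this parameter as an upper bound for the Shannon capacity. It later became a basic quantity in index coding, where a sender broadcasts to receivers who already know some of each other's messages. Bar-Yossef, Birk, Jayram and Kol \cite{BBJK} showed that it is the length of a shortest scalar linear index code with side information graph $G$.

The simplest index codes, which go back to Birk and Kol \cite{BirkKol}, partition $G$ into cliques and transmit one sum for each clique. Thus $\minrk_q(G)$ is at most the \emph{clique cover number} of $G$, which is the chromatic number $\chi(\overline G)$ of the complement. Our subject is the reverse inequality: how many cliques may be needed to cover a graph of minrank $k$? Writing $\chi_f$ for the fractional chromatic number, we put
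\[
C_q(k)=\max\{\chi(\overline G):\minrk_q(G)\le k\},\qquad
C^*_q(k)=\max\{\chi_f(\overline G):\minrk_q(G)\le k\}.
\]

The comparison between minrank and the chromatic number of the complement was taken up in 1996 by Peeters \cite{Peeters}, who described universal graphs for the problem. Grouping together the vertices whose rows are proportional gives the standard bound $C_q(k)\le (q^k-1)/(q-1)$, which Langberg and Sprintson \cite{LS} used to transfer hardness results from graph colouring to index coding. In the other direction, Chlamt\'a\v{c} and Haviv \cite{CH} proved that the largest value of the Lov\'asz function $\vartheta(G)$ among graphs of minrank $k$ over $\F_2$ is
\[
2^{k/2}+1-2^{1-k/2}.
\]
Since $\vartheta(G)\le\chi_f(\overline G)$ by \cite{Lovasz}, this places $C_2(k)$ between about $2^{k/2}$ and $2^k$, and it shows that the Lov\'asz function can give nothing more. We know of no better lower bound stated in the literature. For the related problem in which the adjacency matrix itself has rank $k$ over $\F_2$ the smaller exponent is the correct one: Godsil and Royle \cite{GR2rank} showed that the largest chromatic number is then $2^{k/2}+1$.

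For minrank it is the larger exponent that is correct, over every finite field. Nevertheless the standard bound can be improved by a factor of almost $k$. Throughout, $\log$ denotes the logarithm to base $2$, and $\log^*k$ is the number of times that $\log$ must be applied to $k$ to give a number at most $1$. Our main result is the following.

\begin{thm}\label{thm_main}
Let $q$ be a prime power and let $k\ge3$. Then
\[
\frac{q^{k-2}}{8k\log q}\le C_q^*(k)\le\frac{4q^{k-1}}{k}
\qquad\text{and}\qquad
C_q^*(k)\le C_q(k)\le\frac{q^{k+11\log^*k}}{k}.
\]
Over $\F_2$ we have, more precisely,
\[
\frac{2^k-1}{k}\le C_2^*(k)\le\frac{2(2^k-1)}{k+1}.
\]
\end{thm}

For fixed $q$ this determines $C_q^*(k)$ up to a constant factor, and $C_q(k)$ up to a factor $2^{O(\log^*k)}$. We do not know whether this last factor is needed (see Section~\ref{sec_concluding}).

The universal graphs are most easily described inside the monoid $M_n(\F_q)$ of all $n\times n$ matrices. Two idempotents $e,f$ of this monoid are \emph{orthogonal} if $ef=fe=0$. Let $\Gamma_{n,r}$ be the graph whose vertices are the idempotents of rank $r$, two being adjacent when they are orthogonal. Then $C_q(k)=\chi(\Gamma_{k,1})$ and $C_q^*(k)=\chi_f(\Gamma_{k,1})$. The graphs with $r>1$ play the same role for the block version of minrank that underlies the fractional Haemers bound \cite{BukhCox}. Our arguments apply to these too.

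\begin{thm}\label{thm_rank}
Let $n$ and $r$ be positive integers with $n>2r$, and put $k=n-r+1$. Then
\[
\frac{q^{n-2r}}{8(n-2r)\log q}\le\chi_f(\Gamma_{n,r})\le\frac{4q^{k-1}}{k}
\qquad\text{and}\qquad
\chi(\Gamma_{n,r})\le\frac{q^{k+11\log^*k}}{k}.
\]
\end{thm}

The lower bound is a statement of Erd\H{o}s--Ko--Rado type, since it limits the size of a family of idempotents containing no orthogonal pair. The closest earlier result of this kind is due to Blokhuis, Brouwer and G\"uven \cite{BBG}, who found the largest families of point-hyperplane flags with no two in general position. Their extremal families come from chains of subspaces, and the family in Lemma~\ref{lem_chain} below is an adaptation of them. When $q=2$ the graph $\Gamma_{k,1}$ embeds in their graph for a space of dimension $k+1$, so in that case the order of magnitude of our lower bound can also be deduced from their theorem. This embedding is special to $\F_2$, and we do not use it.

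Section~\ref{sec_prelim} contains the translation from minrank to idempotents. The proof has three stages, which are described in Section~\ref{sec_outline} and carried out in Sections~\ref{sec_independent}, \ref{sec_splicing} and \ref{sec_covering}. They are combined in Section~\ref{sec_completing}, and Section~\ref{sec_concluding} records what remains open.

\section{Preliminaries}
\label{sec_prelim}

\subsection*{Subspaces and colourings}

We fix $q$ and write $\F=\F_q$. The standard bilinear form on $\F^k$ is denoted by $\ip{u}{v}$. We put $[i]=(q^i-1)/(q-1)$, and we let $\G_i$ be the set of $i$-dimensional subspaces of $\F^n$. The \emph{density} of a subset $A$ of a given finite set is the proportion of that set which lies in $A$, and is written $\mu(A)$.

We use the following standard facts; see \cite[Chapters 6 and 7]{GRbook}. If there is a graph homomorphism $H\to H'$, then $\chi(H)\le\chi(H')$ and $\chi_f(H)\le\chi_f(H')$. Always $\chi_f(H)\le\chi(H)$. If $H$ is vertex-transitive, then
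\begin{equation}\label{eq_frac}
\chi_f(H)=|V(H)|/\alpha(H),
\end{equation}
where $\alpha(H)$ is the largest size of an independent set.

\subsection*{Idempotent matrices}

An idempotent of rank $r$ is determined by its image $U\in\G_r$ and its kernel $W\in\G_{n-r}$, and these may be any two complementary subspaces. We use this to regard the vertex set of $\Gamma_{n,r}$ as a subset of $\G_r\times\G_{n-r}$. Since $ef=0$ if and only if $\im f\subseteq\ker e$,
\begin{equation}\label{eq_adjacent}
(U,W)\text{ is adjacent to }(U',W')\iff U\subseteq W'\text{ and }U'\subseteq W.
\end{equation}
Conjugation by invertible matrices shows that $\Gamma_{n,r}$ is vertex-transitive. Each $U\in\G_r$ has $q^{r(n-r)}$ complements, so the vertex set has density
\begin{equation}\label{eq_density}
q^{r(n-r)}\prod_{i=1}^r\frac{q^i-1}{q^{n-r+i}-1}\ \ge\ \prod_{i=1}^r(1-q^{-i})\ \ge\ \frac14
\end{equation}
in $\G_r\times\G_{n-r}$.

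The vertices of $\Gamma_{k,1}$ are the matrices $uv^T$ with $u,v\in\F^k$ and $\ip{u}{v}=1$, and there are $q^{k-1}[k]$ of them. Two such vertices $uv^T$ and $u'v'^T$ are adjacent exactly when $\ip{u}{v'}=\ip{u'}{v}=0$.

\begin{lem}\label{lem_rankone}
For $1\le r\le n$ there is a homomorphism $\Gamma_{n,r}\to\Gamma_{n-r+1,1}$.
\end{lem}

\begin{proof}
Fix a subspace $H$ of dimension $n-r+1$. Given a vertex $(U,W)$, choose a non-zero $u\in U\cap H$ and a linear functional $\psi$ that vanishes on $W$ and has $\psi(u)=1$. Send $(U,W)$ to the idempotent $x\mapsto\psi(x)u$ on $H$. For adjacent vertices, \eqref{eq_adjacent} gives $\psi(u')=\psi'(u)=0$, so their images are orthogonal.
\end{proof}

\subsection*{The universal graphs}

The next observation goes back to Peeters \cite{Peeters}; see also \cite{CH}.

\begin{prop}\label{prop_universal}
We have $\minrk_q(G)\le k$ if and only if there is a homomorphism $\overline G\to\Gamma_{k,1}$. Consequently $C_q(k)=\chi(\Gamma_{k,1})$ and $C_q^*(k)=\chi_f(\Gamma_{k,1})$.
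\end{prop}

\begin{proof}
After scaling rows, a matrix fitting $G$ has all diagonal entries equal to $1$. A matrix has rank at most $k$ if and only if its entries can be written as $\ip{u_x}{v_y}$ with $u_x,v_y\in\F^k$. Such a matrix has unit diagonal and fits $G$ precisely when $x\mapsto u_xv_x^T$ is a homomorphism $\overline G\to\Gamma_{k,1}$. Both maxima are therefore attained when $\overline G=\Gamma_{k,1}$.
\end{proof}

\section{Outline of the Proof}
\label{sec_outline}

The upper bound for the chromatic number is proved by induction on the dimension. When a pair $(u,v)$ with $\ip{u}{v}=1$ is restricted to some of the coordinates, its inner product can take any value. We therefore colour all pairs of vectors, subject to a stronger requirement than properness.

\begin{defn}
Two pairs $(u,v),(u',v')\in\F^k\times\F^k$ are \emph{compatible} if $\ip{u}{v}=\ip{u'}{v'}$ and this common value is equal to at least one of $\ip{u}{v'}$ and $\ip{u'}{v}$. A set of pairs is \emph{coherent} if any two of its members are compatible. We let $N(k)$ be the least number of coherent sets that cover $\F^k\times\F^k$, and we put $g(k)=N(k)/q^k$.
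\end{defn}

Compatible pairs with inner product $1$ give non-adjacent vertices of $\Gamma_{k,1}$. Also, the pairs with prescribed values of $u$ and $\ip{u}{v}$ form a coherent set. Hence
\begin{equation}\label{eq_trivial}
\chi(\Gamma_{k,1})\le N(k)\le q^{k+1}.
\end{equation}
The three stages are as follows.

\medskip
\noindent Stage~1: \emph{Families with no orthogonal pair.}
\medskip

\noindent In Section~\ref{sec_independent} we estimate $\alpha(\Gamma_{n,r})$. If an image $U$ occurs in an independent set together with many kernels, then few $r$-dimensional subspaces avoid being contained in one of those kernels. But of any two images that occur, one must avoid all the kernels of the other. A count of pairs shows that few images occur with many kernels. This stage accounts for all our statements about $\chi_f$.

\medskip
\noindent Stage~2: \emph{Splicing a pair of vectors.}
\medskip

\noindent In Section~\ref{sec_splicing} we divide the coordinates into blocks and label $(u,v)$, in essence, by a single vector that copies $v$ before some block and copies $u$ after it. The position of that block is not part of the label. We splice at a block in which $u$ has $b$ prescribed zeros. These need not be recorded, and the space saved is used to make the label satisfy $b$ linear equations. Further space is saved by applying a good colouring of smaller dimension inside the block.

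\medskip
\noindent Stage~3: \emph{Covering all pairs.}
\medskip

\noindent Some vectors $u$ have no suitable block. In Section~\ref{sec_covering} we treat these by asking for successively fewer zeros, the extra cost being offset by their rarity. The result is a recurrence that passes from dimension about $\log k$ to dimension $k$ and loses only a factor depending on $q$.

\section{Families With No Orthogonal Pair}
\label{sec_independent}

The main aim of this section is the following bound.

\begin{lem}\label{lem_independent}
Let $n>2r$. Every independent set of $\Gamma_{n,r}$ has density at most $2q^{-(n-2r)}(n-2r)\log q$ in $\G_r\times\G_{n-r}$.
\end{lem}

We separate the counting from the linear algebra. Let $X$ and $Y$ be finite sets with an incidence relation between them. Call $S\subseteq X\times Y$ \emph{uncrossed} if there are no $(x,y),(x',y')\in S$, equal or not, such that $x$ is incident with $y'$ and $x'$ is incident with $y$.

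\begin{prop}\label{prop_uncrossed}
Let $0<\varepsilon\le1/2$. Suppose that $\mu(A)\mu(B)\le\varepsilon$ whenever there are no incidences between $A\subseteq X$ and $B\subseteq Y$. Then every uncrossed set $S$ satisfies $\mu(S)\le2\varepsilon\log(1/\varepsilon)$.
\end{prop}

\begin{lem}\label{lem_mixing}
Let $n>2r$, $A\subseteq\G_r$ and $B\subseteq\G_{n-r}$. If no member of $A$ is contained in a member of $B$, then $\mu(A)\mu(B)\le q^{-(n-2r)}$.
\end{lem}

We first check that these two statements suffice.

\begin{proof}[Proof of Lemma~\ref{lem_independent}]
Take $X=\G_r$ and $Y=\G_{n-r}$, with containment as the incidence relation. By \eqref{eq_adjacent}, and because $U\not\subseteq W$ for every vertex $(U,W)$, an independent set is uncrossed. By Lemma~\ref{lem_mixing} we may apply Proposition~\ref{prop_uncrossed} with $\varepsilon=q^{-(n-2r)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_uncrossed}]
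For $x\in X$ let $B_x=\{y:(x,y)\in S\}$, and let $A_x$ be the set of elements of $X$ that are incident with no member of $B_x$. Then $\mu(A_x)\mu(B_x)\le\varepsilon$. Moreover,
\begin{equation}\label{eq_tournament}
x'\in A_x\quad\text{or}\quad x\in A_{x'}\qquad(x,x'\in X).
\end{equation}
For otherwise $x'$ would be incident with some $y\in B_x$, and $x$ with some $y'\in B_{x'}$, and $S$ would not be uncrossed.

For $0<t\le1$ put $P_t=\{x:\mu(B_x)\ge t\}$. Each $x\in P_t$ has $\mu(A_x)\le\varepsilon/t$. By \eqref{eq_tournament}, at least half of the pairs $(x,x')\in P_t\times P_t$ satisfy $x'\in A_x$. Hence $\mu(P_t)^2\le2\mu(P_t)\varepsilon/t$, and so $\mu(P_t)\le2\varepsilon/t$. It follows that
\[
\mu(S)=\int_0^1\mu(P_t)\,dt\le2\varepsilon+\int_{2\varepsilon}^1\frac{2\varepsilon}{t}\,dt
=2\varepsilon\Bigl(1+\ln\frac1{2\varepsilon}\Bigr)\le2\varepsilon\log\frac1\varepsilon .\qedhere
\]
\end{proof}

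Lemma~\ref{lem_mixing} is an instance of the eigenvalue bound for sets with no edges between them \cite{Haemers95}. We include a proof, which uses the familiar commutation relation between the up and down operators of the subspace lattice.

\begin{proof}[Proof of Lemma~\ref{lem_mixing}]
Let $K_i$ be the real inclusion matrix with rows indexed by $\G_{i+1}$ and columns by $\G_i$. Its row sums are $[i+1]$ and its column sums are $[n-i]$, so $K_i$ and $K_i^T$ take vectors with sum zero to vectors with sum zero. Let $\theta_i$ be the square of the Euclidean operator norm of $K_i$ on such vectors. This number is the same for $K_i^T$, and $\theta_0=0$.

Two distinct $i$-spaces span an $(i+1)$-space if and only if they meet in an $(i-1)$-space. Therefore
\[
K_i^TK_i=K_{i-1}K_{i-1}^T+([n-i]-[i])I\qquad(1\le i\le n-1),
\]
which gives $\theta_i\le\theta_{i-1}+[n-i]-[i]$. Using $q[j]=[j+1]-1$ we obtain by induction
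\[
\theta_i\le q[i][n-i-1]\le[i+1][n-i]/q.
\]
Now let $T_i=K_i/[i+1]$, and let $\|f\|^2$ denote the mean of $f^2$. Since $|\G_{i+1}|[i+1]=|\G_i|[n-i]$, the last inequality says that $\|T_if\|^2\le\|f\|^2/q$ whenever $f$ has mean zero.

Put $T=T_{n-r-1}\cdots T_r$ and $f=1_A-\mu(A)$. The value of $Tf$ at $W$ is an average of values of $f$ at $r$-subspaces of $W$, so it equals $-\mu(A)$ for every $W\in B$. Thus
\[
\mu(A)^2\mu(B)\le\|Tf\|^2\le q^{-(n-2r)}\|f\|^2\le q^{-(n-2r)}\mu(A).\qedhere
\]
\end{proof}

Over $\F_2$ a dimension count can replace Lemma~\ref{lem_mixing}, and gives a better constant.

\begin{lem}\label{lem_binary}
If $q=2$, then $\alpha(\Gamma_{k,1})\le k2^{k-1}$.
\end{lem}

\begin{proof}
Here the vertices correspond bijectively to the pairs $(u,v)$ with $\ip{u}{v}=1$. Given an independent set $S$ and $u\ne0$, put
\[
B_u=\{v:(u,v)\in S\},\qquad A_u=\{x:\ip{x}{v}=1\text{ for all }v\in B_u\}.
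\]
Then $u\in A_u$, and \eqref{eq_tournament} holds as before. For $1\le i\le k-1$ let $p_i$ be the number of $u$ with $|B_u|>2^{i-1}$. For such a $u$, the set $B_u$ fills at most half of its linear span, because $\ip{u}{v}=1$ on $B_u$. So the span has dimension at least $i+1$, and $|A_u|\le2^{k-i-1}$. Now \eqref{eq_tournament} gives $\binom{p_i}{2}\le p_i(2^{k-i-1}-1)$, whence $p_i\le2^{k-i}-1$. Since every $|B_u|$ is at most $2^{k-1}$, rounding it up to a power of $2$ yields
\[
|S|\le(2^k-1)+\sum_{i=1}^{k-1}2^{i-1}(2^{k-i}-1)=k2^{k-1}.\qedhere
\]
\end{proof}

Finally we exhibit a large independent set, modelled on the chain families of \cite{BBG}.

\begin{lem}\label{lem_chain}
For $k\ge2$ we have $\alpha(\Gamma_{k,1})\ge q^{k-2}\bigl(k(q-1)+1\bigr)$.
\end{lem}

\begin{proof}
For $a\in\F^{k-1}$ let $h(a)$ be the position of the last non-zero entry, with $h(0)=0$. Take all pairs $u=(1,a)$, $v=(1,b)$ in which the first $h(a)$ entries of $b$ are zero. If $(u,v)$ and $(u',v')$ are two such pairs, possibly equal, and $h(a)\le h(a')$, then $\ip{u}{v'}=1$. So the matrices $uv^T$ are idempotents, and no two are orthogonal. They are distinct, since $u$ and $v^T$ are the first column and first row of $uv^T$. There are $q^{k-1}$ pairs with $h(a)=0$, and $(q-1)q^{k-2}$ pairs for each of the other $k-1$ values of $h(a)$.
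\end{proof}

\section{Splicing a Pair of Vectors}
\label{sec_splicing}

We turn to Stage~2. Let $b\ge0$ and $w\ge1$. A \emph{block of type $(b,w)$} is an ordered set of $1+b+w$ coordinates of $\F^k$, consisting of one \emph{pivot} coordinate, $b$ \emph{marker} coordinates and $w$ \emph{working} coordinates. A vector \emph{marks} the block if all its marker coordinates there are zero. In particular, every vector marks every block with $b=0$.

\begin{prop}\label{prop_splice}
Suppose that $m$ disjoint blocks of type $(b,w)$ have been chosen in $\F^k$. Let $R$ be the set of remaining coordinates, and let $Y\subseteq\F^R$. Then the pairs $(u,v)$ such that $u$ marks at least one block and the restriction $u_R$ lies in $Y$ can be covered by at most
\[
\mu(Y)\,q^{k+5-b}g(w)
\]
coherent sets.
\end{prop}

\begin{proof}
We attach a label to each of these pairs, count the labels, and show that pairs with the same label are compatible.

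Number the blocks $1,\dots,m$. For $x\in\F^k$ let $x_i$ be its restriction to block $i$, and $\bar x_i$ its restriction to the working coordinates of that block. Let $p\in\F^k$ be the vector with $1$ in each pivot coordinate and $0$ elsewhere.

Let $t$ be the least integer with $N(w)\le q^t$. Then $t\ge1$, since the inner product is constant on a coherent set, and $t\le w+1$ by \eqref{eq_trivial}. Choose a map
\[
\gamma=(\gamma_0,\gamma_1)\colon\F^w\times\F^w\to\F\times\F^{t-1}
\]
whose fibres are coherent. Put $s=b+w-t+1\ge0$. We divide the $b+w$ non-pivot coordinates of each block in a second way, calling the first $t-1$ of them the \emph{head} and the last $s$ the \emph{tail}. Write $\tau(x_i)\in\F^s$ for the tail of $x_i$.

\medskip
\noindent\emph{The label of a pair.}
Given $(u,v)$, let $j$ be the first block marked by $u$. We construct a vector $z\in\F^k$, beginning with block $j$:
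\begin{itemize}
\item the pivot entry of $z_j$ is the pivot entry of $u_j$ minus $1$;
\item the head of $z_j$ is $\gamma_1(\bar u_j,\bar v_j)$;
\item the tail of $z_j$ is $-\sum_{i<j}\tau(v_i)-\sum_{i>j}\tau(u_i)$.
\end{itemize}
Next put $\lambda=\ip{u_j-z_j}{v_j-z_j}$, and define
\[
z_i=v_i-\lambda p_i\quad(i<j),\qquad z_i=u_i\quad(i>j),\qquad z_R=u_R,\qquad y=z+\lambda p.
\]
These vectors have the following properties.
\begin{enumerate}[(S1)]
\item The vector $u-z$ is supported on blocks $1,\dots,j$, while $v-y$ vanishes on blocks $1,\dots,j-1$.
\item We have $\ip{u-z}{v-y}=0$.
\item We have $z_R\in Y$ and $\sum_{i=1}^m\tau(z_i)=0$.
\end{enumerate}
Properties (S1) and (S3) hold by construction, since $\tau(p_i)=0$. By (S1) only block $j$ contributes to the inner product in (S2). The pivot entry of $u_j-z_j$ is $1$, so this contribution is
\[
\ip{u_j-z_j}{v_j-z_j-\lambda p_j}=\lambda-\lambda=0.
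\]

The label of $(u,v)$ consists of the vector $z$ and the five scalars
\[
\lambda,\qquad\gamma_0(\bar u_j,\bar v_j),\qquad\ip{u}{y},\qquad\ip{z}{v},\qquad\ip{\bar u_j}{\bar y_j}.
\]
The label determines $y$, but the index $j$ is not recorded.

\medskip
\noindent\emph{The number of labels.}
There are $\mu(Y)q^{k-s}$ vectors satisfying (S3). By the choice of $t$,
\[
q^{-s}=q^{t-1}q^{-b-w}\le N(w)q^{-b-w}=q^{-b}g(w).
\]
So there are at most $\mu(Y)q^{k+5-b}g(w)$ labels.

\medskip
\noindent\emph{Compatibility.}
Fix a label. It determines the scalar $c=\ip{u}{y}+\ip{z}{v}-\ip{z}{y}$. If $(u,v)$ and $(u',v')$ both carry this label, then $\ip{z}{v'}=\ip{z}{v}$, and expanding gives
\begin{equation}\label{eq_expand}
\ip{u}{v'}=c+\ip{u-z}{v'-y}.
\end{equation}
Taking the two pairs equal and using (S2), we see that every pair with this label has inner product $c$. It remains to show that $\ip{u}{v'}=c$, after interchanging the two pairs if necessary. Let $j$ and $j'$ be the blocks used for $(u,v)$ and $(u',v')$.

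\medskip
\noindent\textit{Case 1: $j\ne j'$.}
We may assume that $j<j'$. By (S1), the vectors $u-z$ and $v'-y$ have disjoint supports. Hence $\ip{u}{v'}=c$ by \eqref{eq_expand}.

\medskip
\noindent\textit{Case 2: $j=j'$.}
The head of $z_j$ and the second scalar of the label show that $\gamma(\bar u_j,\bar v_j)=\gamma(\bar u'_j,\bar v'_j)$. So these two pairs are compatible, and we may assume that $\ip{\bar u_j}{\bar v'_j}=\ip{\bar u'_j}{\bar v'_j}$. Subtracting (S2) for $(u',v')$ and then using (S1), we find
\[
\ip{u-z}{v'-y}=\ip{u-u'}{v'-y}=\ip{u_j-u'_j}{v'_j-y_j}.
\]
Now $u_j$ and $u'_j$ have the same pivot entry, which can be read from $z_j$, and both vanish on the marker coordinates. The last expression is therefore
\[
\ip{\bar u_j-\bar u'_j}{\bar v'_j}-\ip{\bar u_j-\bar u'_j}{\bar y_j}.
\]
The first term is zero by our assumption, and the second is zero because the fifth scalars of the labels agree. Again $\ip{u}{v'}=c$ by \eqref{eq_expand}.
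\end{proof}

\section{Covering All Pairs}
\label{sec_covering}

In this section we carry out Stage~3 by proving the following estimate.

\begin{lem}\label{lem_upper}
For every $k\ge1$ we have $k\,g(k)\le q^{10\log^*k+1}$.
\end{lem}

It is a consequence of a recurrence for $g$.

\begin{lem}\label{lem_recurrence}
If $b\ge0$, $w\ge1$ and $k\ge2q^{b+1}(1+b+w)$, then $g(k)\le2q^{5-b}g(w)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem_upper}]
We use induction on $k$. By \eqref{eq_trivial} we always have $g(k)\le q$, which deals with $k=1$. Let $k\ge2$ and $w=\lfloor\log k\rfloor$. Then $1\le w<k$ and $\log^*w\le\log^*k-1$.

If $k<4qw$, then $w\le2\sqrt k$ gives $k<64q^2$. So $k\,g(k)\le64q^3\le q^9$, which is enough.

Otherwise let $b\ge0$ be the largest integer with $4wq^{b+1}\le k$. Then $2^{b+1}\le k$, so $b+1\le w$ and Lemma~\ref{lem_recurrence} applies. By maximality, $kq^{-b}<4wq^2$. Hence
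\[
k\,g(k)\le2q^5\cdot kq^{-b}\cdot g(w)\le8q^7\cdot w\,g(w)\le q^{10}\cdot w\,g(w),
\]
and the inductive hypothesis for $w$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_recurrence}]
Choose disjoint blocks in $\F^k$, arranged in groups numbered $0,\dots,b$, where group $i$ consists of $q^{b-i+1}$ blocks of type $(b-i,w)$. There is room for these, since there are at most $2q^{b+1}$ blocks and each has at most $1+b+w$ coordinates.

The vectors that mark no block of group $i$ have density
\[
\bigl(1-q^{-(b-i)}\bigr)^{q^{b-i+1}}\le e^{-q}\le q^{-2}.
\]
Let $R_i$ be the set of coordinates outside group $i$, and let $Y_i\subseteq\F^{R_i}$ consist of the vectors that mark no block of groups $0,\dots,i-1$. Different groups use different coordinates, so $\mu(Y_i)\le q^{-2i}$.

Every vector $u$ marks the blocks of group $b$. Thus there is a least $i$ such that $u$ marks a block of group $i$, and for this $i$ we have $u_{R_i}\in Y_i$. Applying Proposition~\ref{prop_splice} to each group in turn, we cover all pairs and obtain
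\[
N(k)\le\sum_{i=0}^bq^{-2i}\,q^{k+5-(b-i)}g(w)\le2q^{k+5-b}g(w).\qedhere
\]
\end{proof}

\section{Completing the Proof}
\label{sec_completing}

\begin{proof}[Proof of Theorem~\ref{thm_rank}]
The lower bound follows from \eqref{eq_frac}, \eqref{eq_density} and Lemma~\ref{lem_independent}. By Lemma~\ref{lem_rankone} it suffices to prove the upper bounds for $\Gamma_{k,1}$, where $k=n-r+1\ge3$. From \eqref{eq_frac} and Lemma~\ref{lem_chain},
\begin{equation}\label{eq_fracupper}
\chi_f(\Gamma_{k,1})\le\frac{q[k]}{k(q-1)+1}\le\frac{q^{k+1}}{(q-1)^2k}\le\frac{4q^{k-1}}{k}.
\end{equation}
From \eqref{eq_trivial} and Lemma~\ref{lem_upper},
\[
\chi(\Gamma_{k,1})\le q^kg(k)\le\frac{q^{k+10\log^*k+1}}{k}\le\frac{q^{k+11\log^*k}}{k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_universal}, the bounds for general $q$ follow from Theorem~\ref{thm_rank} with $r=1$ and $n=k$. When $q=2$ the graph $\Gamma_{k,1}$ has $2^{k-1}(2^k-1)$ vertices, so \eqref{eq_frac} and Lemma~\ref{lem_binary} give $C_2^*(k)\ge(2^k-1)/k$. The upper bound for $C_2^*(k)$ is the first inequality in \eqref{eq_fracupper}.
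\end{proof}

\section{Concluding Remarks}
\label{sec_concluding}

The main question left by Theorem~\ref{thm_main} is whether $C_q(k)/C_q^*(k)$ is bounded for fixed $q$. Our bound $2^{O(\log^*k)}$ for this ratio arises because each pass through Proposition~\ref{prop_splice} adds a few scalars to the label, and there are about $\log^*k$ passes. We have not tried to minimise the number of these scalars, since any fixed loss at each pass gives a bound of the same form. The usual way of rounding a fractional colouring, by covering the vertices with random translates of a large independent set, does not help. Its guarantee loses a factor of order $\log|V(\Gamma_{k,1})|$, and so cancels the whole gain of order $k$.

Our estimates are intended for fixed $q$ and $r$. If instead $k$ is fixed and $q$ grows, the two bounds for $C_q^*(k)$ differ by a factor of order $q\log q$. If $r$ grows with $n$, the exponents $n-2r$ and $n-r$ in Theorem~\ref{thm_rank} separate. At the boundary $n=2r$ the graph is the perfect matching joining each $e$ to $I-e$, and it would be interesting to determine the growth of $\chi(\Gamma_{2r+1,r})$ as a function of $r$.

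\end{document}
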